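\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sgrp}{\mathbb{S}}
\newcommand{\wc}[1]{\mathcal{W}_{#1}}
\newcommand{\ds}[1]{\langle #1\rangle}
\newcommand{\qint}[1]{(#1)_q}
\newcommand{\qfact}[1]{(#1)_q!}
\newcommand{\qbin}[2]{\genfrac(){0pt}{}{#1}{#2}_q}
\newcommand{\dsc}{\mathrm{des}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\psu}{\mathrm{psu}}

\begin{document}

\title{Remixed Eulerian numbers from a single recurrence}
\author{Claude}
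\date{Autonomous unpublished manuscript}

\begin{abstract}
Nadeau and Tewari proved that the remixed Eulerian numbers satisfy $q$-analogues of
Postnikov's nine properties of mixed Eulerian numbers, and that they are symmetric and
unimodal polynomials. We give a short proof of these results, starting from the
definition. A degree count and the $q$-Pascal rule yield a recurrence that was
previously obtained through a particle process. The special values and summation
formulas can be read off from it, and all of its terms are symmetric and unimodal about
the same center.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The mixed Eulerian numbers of Postnikov~\cite[\S16]{Pos09} are the normalized
coefficients of the volume polynomial of the permutahedron. This note concerns their
$q$-analogues, which are due to Nadeau and Tewari~\cite{NT21,NT22}. We begin with the
definition.

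Throughout, $n=r+1$. For $f\in\bZ[q][x_1,\dots,x_n]$, the \emph{$q$-divided
symmetrization} of $f$ is
\begin{equation}
\label{eq:qds}
\ds{f}_n\coloneqq\sum_{\sigma\in\sgrp_n}\sigma(fK_n),
\qquad
K_n\coloneqq\frac{\prod_{t-s\geq 2}(qx_s-x_t)}{\prod_{t-s\geq 1}(x_s-x_t)},
\end{equation}
where $s,t\in[n]\coloneqq\{1,\dots,n\}$ and $\sgrp_n$ permutes the variables. The sum is
an antisymmetric polynomial divided by the Vandermonde product, so it is a polynomial.
Since $K_n$ has degree $-(n-1)$ in the $x_t$, for homogeneous $f$ we get
\begin{equation}
\label{eq:degree_count}
\ds{f}_n=0\ \text{ if }\deg f<n-1,
\qquad
\ds{f}_n\in\bZ[q]\ \text{ if }\deg f=n-1.
\end{equation}
Put $y_t\coloneqq x_1+\dots+x_t$, and $y^c\coloneqq y_1^{c_1}\cdots y_r^{c_r}$ for
$c\in\bN^r$. Let $\wc{r}$ be the set of $c\in\bN^r$ with sum~$r$.

\begin{definition}[{\cite[Definition 1.2]{NT22}}]
\label{defi:remixed}
The \emph{remixed Eulerian number} indexed by $c\in\wc{r}$ is
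$A_c=A_c(q)\coloneqq\ds{y^c}_n$. For $r=0$ this gives $A_\varnothing=1$.
\end{definition}

We write $\qint{m}=1+q+\dots+q^{m-1}$, and $\qfact{m}$ and $\qbin{m}{k}$ for the
corresponding factorials and binomial coefficients. The $i$th unit vector is $e_i$. The
number of descents of a permutation is $\dsc$, and their sum is $\maj$. Here is the main
theorem of~\cite{NT22}.

\begin{theorem}[{\cite[Theorem 1.3]{NT22}}]
\label{th:list}
The following hold for $r\geq1$ and $c\in\wc{r}$.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{it1} $A_c\in\bN[q]$.
\item\label{it2} $A_{(c_1,\dots,c_r)}(q)=q^{\binom r2}A_{(c_r,\dots,c_1)}(q^{-1})$.
\item\label{it3} If $c=re_i$, then $A_c=\sum q^{\maj(\sigma)}$, summed over
$\sigma\in\sgrp_r$ with $\dsc(\sigma)=i-1$.
\item\label{it4} $\sum_{c\in\wc{r}}\frac{A_c}{c_1!\cdots c_r!}
=\frac{\qfact r}{r!}(r+1)^{r-1}$.
\item\label{it5} $\sum_{c\in\wc{r}}A_c=\qfact r\,\frac1{r+1}\binom{2r}{r}$.
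\item\label{it6} If $c=ke_i+(r-k)e_{i+1}$, then $A_c=\sum q^{\maj(\sigma)-k}$, summed
over $\sigma\in\sgrp_{r+1}$ with $\dsc(\sigma)=i$ and $\sigma(r+1)=r+1-k$.
\item\label{it7} $A_{(1,\dots,1)}=\qfact r$.
\item\label{it8} $A_{(k,0,\dots,0,r-k)}=q^{\binom{r-k}2}\qbin rk$.
\item\label{it9} If $c_1+\dots+c_j\geq j$ for all $j\in[r]$, then
$A_c=\prod_{t=1}^r\qint{t}^{c_t}$.
\end{enumerate}
\end{theorem}

In the arXiv text of~\cite{NT22} the exponent in~\ref{it8} reads $\binom k2$. This is a
misprint, as one sees by comparing the case $k=r$ with~\ref{it9}.

We also prove the symmetry and unimodality theorem of that paper, in its strong form.
Say that $\sum_m p_mq^m\in\bN[q]$ is $\psu(N)$ if $p_m=p_{N-m}$ for all $m\in\bZ$ and
$p_{m-1}\leq p_m$ for $m\leq N/2$. Write $z^+=\max(z,0)$, and for $c\in\bN^r$ set
\[
N(c)\coloneqq\sum_{t=1}^r(t-1)c_t,\qquad
h_t(c)\coloneqq c_1+\dots+c_t-t,\qquad
F_c\coloneqq\prod_I\qfact{|I|},
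\]
where $I$ runs over the maximal intervals in the \emph{support} $\{t: c_t>0\}$ of $c$.
Note that $N(c)=\binom r2-\sum_{t=1}^r h_t(c)$ for $c\in\wc r$.

\begin{theorem}[{\cite[Theorems 5.3 and 5.6]{NT22}}]
\label{th:shape}
Let $c\in\wc r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ita} $A_c$ is $\psu(N(c))$. Moreover $A_c/F_c$ is a polynomial, and it is
$\psu(N(c)-\deg F_c)$.
\item\label{itb} $A_c$ is nonzero. The lowest exponent of $q$ in it is
$\sum_{t=1}^r(-h_t(c))^+$, and its degree is $\binom r2-\sum_{t=1}^r h_t(c)^+$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{th:list} in~\cite{NT22} rests on~\cite{NT21}, where
$A_c/\qfact r$ is identified first with a coefficient in the $q$-Klyachko algebra and
then with a probability in a particle process, extending work of Petrov~\cite{Pet18}.
Positivity, a cyclic sum rule and a generating function are imported from there, and
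items~\ref{it3} and~\ref{it6} further call on an identity of Carlitz and on Dworkin's
statistic for $q$-hit numbers. Theorem~\ref{th:shape}\ref{ita} is proved after
part~\ref{itb}, by a case analysis of how the intervals of the support merge when a
particle moves.

Parts of this have since been simplified. Gaudin~\cite{Gau24} takes the particle process
as the definition, and derives~\ref{it9} and the generating function from the recurrence
that conditions on the last particle. Nadeau, Spink and Tewari~\cite[\S9]{NST24} factor
$\ds{\cdot}_n$ into quasisymmetric divided differences, which gives an algebraic approach
to positivity.

Our proof is built on the last-particle recurrence, Proposition~\ref{prop:recurrence}
below. The recurrence is not new: it is \cite[(3.4)]{NT22} in the form given
in~\cite[\S2.2]{Gau24}, and for $q=1$ it goes back to Postnikov~\cite[\S17]{Pos09}; see
also~\cite{Cro10}. The simplification comes from three observations.
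\begin{itemize}
\item The recurrence follows directly from~\eqref{eq:degree_count}, so the Klyachko
algebra and the particle process can both be dropped.
\item Its terms pair off to give the cyclic sum rule, hence~\ref{it4} and~\ref{it5}.
\item Each of its terms is $\psu(N(c))$, so Theorem~\ref{th:shape}\ref{ita} is an
immediate induction.
\end{itemize}
For Theorem~\ref{th:list} we assume only the $q$-Pascal rule and the expansion of
$\qbin nj$ as a sum over subsets. For Theorem~\ref{th:shape} we also use the classical
Lemma~\ref{lem:psu}, as does~\cite{NT22}.

\subsection*{Outline of the article}
The recurrence is established in \S\ref{sec:recurrence}, together with items~\ref{it1}
and~\ref{it2}. The evaluations~\ref{it3} and~\ref{it6}--\ref{it9} occupy
\S\ref{sec:special}, and the sums~\ref{it4} and~\ref{it5} are computed in
\S\ref{sec:sums}. Theorem~\ref{th:shape} is proved in \S\ref{sec:shape}.

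\section{The recurrence}
\label{sec:recurrence}

Symmetric factors can be pulled out of $\ds{\cdot}_n$. As $y_n$ is symmetric,
\eqref{eq:degree_count} gives
\begin{equation}
\label{eq:yn}
\ds{y_ng}_n=0\qquad\text{for $g$ homogeneous of degree $r-1$.}
\end{equation}
The next lemma applies the same remark to two blocks of variables.

\subsection{Splitting the variables}

\begin{definition}
Let $b\in\bN^r$ have sum $r-1$. An index $j\in[r]$ \emph{splits} $b$ if $b_j=0$ and
$b_1+\dots+b_{j-1}=j-1$. In that case we write $b=(b',0,b'')$ with $b'\in\wc{j-1}$ and
$b''\in\wc{r-j}$.
\end{definition}

Product rules like the following are a familiar tool for divided symmetrization; compare
\cite{NT19} and \cite[\S4]{NT21}. The sum~\eqref{eq:subsets} in its proof is known from
the theory of Hall--Littlewood polynomials~\cite[III.1]{Mac95}.

\begin{lemma}
\label{lem:split}
Let $b\in\bN^r$ have sum $r-1$, and let $j\in[r]$. Then
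\[
\ds{(qx_j-x_{j+1})\,y^b}_n=
\begin{cases}
\qbin nj A_{b'}A_{b''}&\text{if $j$ splits $b$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $K'=K_j(x_1,\dots,x_j)$ and $K''=K_{n-j}(x_{j+1},\dots,x_n)$. Then
\[
(qx_j-x_{j+1})K_n=K'K''X,\qquad X\coloneqq\prod_{s\leq j<t}\frac{qx_s-x_t}{x_s-x_t},
\]
and $X$ is invariant under $G=\sgrp_j\times\sgrp_{n-j}$. We sum first over $G$, then
over its cosets.

Put $\Phi(g)=\sum_{\sigma\in G}\sigma(gK'K'')$. If $g'$ and $g''$ are homogeneous
polynomials in the first $j$ and the last $n-j$ variables respectively, then
$\Phi(g'g'')=\ds{g'}_j\ds{g''}_{n-j}$. By~\eqref{eq:degree_count} this is zero unless
$\deg g'\geq j-1$ and $\deg g''\geq r-j$. So $\Phi$ vanishes in degrees below $r-1$.
Since $y_j$ is $G$-invariant, $\Phi$ also vanishes on multiples of $y_j$ of degree $r-1$.

Thus $\Phi(y^b)=0$ if $b_j>0$. If $b_j=0$, we may replace each $y_t$ with $t>j$ by
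$y_t-y_j=x_{j+1}+\dots+x_t$. This turns $y^b$ into a product $g'g''$ of degree $r-1$ with
$\deg g'=b_1+\dots+b_{j-1}$. Hence $\Phi(y^b)$ is $A_{b'}A_{b''}$ if $j$ splits $b$, and
is zero otherwise.

Summing over the cosets multiplies this constant by
\begin{equation}
\label{eq:subsets}
\sum_{J\subseteq[n],\,|J|=j}\ \prod_{s\in J,\,t\notin J}\frac{qx_s-x_t}{x_s-x_t}.
\end{equation}
This sum is again an antisymmetric polynomial divided by the Vandermonde product. It has
degree $0$, so it does not depend on the $x_t$. Put $x_t=\varepsilon^t$ and let
$\varepsilon\to0$. A factor tends to $q$ if $s<t$ and to $1$ if $s>t$, so the sum equals
$\sum_Jq^{\#\{s<t\,:\,s\in J,\,t\notin J\}}=\qbin nj$.
\end{proof}

\subsection{A positive recurrence for $A_c$}

For $0\leq i\leq n$ and $j\in[r]$, set
\begin{equation}
\label{eq:weights}
w(i,j)\coloneqq
\begin{cases}
\qint i\,\qbin rj&\text{if }i\leq j,\\[4pt]
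q^{i-j}\,\qint{n-i}\,\qbin r{j-1}&\text{if }i\geq j.
\end{cases}
\end{equation}
At $i=j$ both expressions equal $\qfact r/\big(\qfact{j-1}\,\qfact{r-j}\big)$.

\begin{proposition}
\label{prop:recurrence}
Let $c\in\wc r$, let $i$ be any index with $c_i>0$, and put $b=c-e_i$. Then
\begin{equation}
\label{eq:rec}
A_c=\sum_{j\text{ splits }b}w(i,j)\,A_{b'}A_{b''}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $b$ and let $i$ vary from $0$ to $n$. Let $f(i)=\ds{y_iy^b}_n$, where $y_0=0$, and let
$g(i)$ be the right-hand side of~\eqref{eq:rec}. Both vanish at $i=0$ and $i=n$, by
\eqref{eq:yn} and~\eqref{eq:weights}. We compare them by means of the operator
\[
(Lf)(i)\coloneqq q\big(f(i)-f(i-1)\big)-\big(f(i+1)-f(i)\big),\qquad i\in[r].
\]
By linearity $(Lf)(i)=\ds{(qx_i-x_{i+1})y^b}_n$, which is computed in
Lemma~\ref{lem:split}.

On each of the ranges $i\leq j$ and $i\geq j$, the function $w(i,j)$ has the form
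$\alpha+\beta q^i$. So $Lw(\cdot,j)$ vanishes at every $i\neq j$. At $i=j$ it equals
\[
q^j\qbin rj+\qbin r{j-1}=\qbin nj .
\]
Therefore $Lg=Lf$. The successive differences of $u=f-g$ then form a geometric
progression of ratio $q$, and $u(0)=0$ gives $u(i)=\qint i\,u(1)$. Since $u(n)=0$, we
conclude that $u=0$.
\end{proof}

\subsection{Positivity and reversal}

\begin{proof}[Proof of Theorem~\ref{th:list}\ref{it1} and \ref{it2}]
Item~\ref{it1} follows from~\eqref{eq:rec} by induction on $r$.

For~\ref{it2}, substitute $x_t\mapsto-x_{n+1-t}$ in $y^cK_n$. This does not change the
sum~\eqref{eq:qds}, which is a constant. The substitution sends $K_n$ to
$q^{\binom r2}K_n|_{q\to q^{-1}}$ and $y_t$ to $y_{n-t}-y_n$. By~\eqref{eq:yn} we may
discard $y_n$, and~\ref{it2} follows.
\end{proof}

\section{Special values}
\label{sec:special}

In each case of this section, $i$ can be chosen so that~\eqref{eq:rec} has at most two
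terms.

\subsection{Product formulas}

The argument for~\ref{it9} is that of Gaudin~\cite[\S3.1]{Gau24}.

\begin{proof}[Proof of Theorem~\ref{th:list}\ref{it7}--\ref{it9}]
For~\ref{it9}, take the largest $i$ with $c_i>0$. Then $b=c-e_i$ satisfies
$b_1+\dots+b_j\geq j$ for all $j<r$, so $r$ is the unique index splitting $b$. Thus
$A_c=\qint i\,A_{b'}$, and induction applies to $b'$. Item~\ref{it7} is a special case.

By~\ref{it9} and~\ref{it2} we have $A_{(m,0,\dots,0)}=1$ and
$A_{(0,\dots,0,m)}=q^{\binom m2}$. This gives~\ref{it8} for $k=r$ and $k=0$. If $0<k<r$,
take $i=1$. The unique index splitting $(k-1,0,\dots,0,r-k)$ is $k$, so
\[
A_{(k,0,\dots,0,r-k)}=\qbin rk\,A_{(k-1,0,\dots,0)}\,A_{(0,\dots,0,r-k)}
=q^{\binom{r-k}2}\qbin rk.\qedhere
\]
\end{proof}

\subsection{Descents and the major index}

Here the two terms of~\eqref{eq:rec} match the two ways of inserting a largest letter
into a permutation, as in Carlitz's treatment of the $q$-Eulerian numbers~\cite{Car75}.

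\begin{proof}[Proof of Theorem~\ref{th:list}\ref{it3} and \ref{it6}]
For $0\leq k\leq r$ and $i\in\bZ$, let $M_r(k,i)$ be the sum in~\ref{it6}. Let
$E_r(k,i)=A_c$ for $c=ke_i+(r-k)e_{i+1}$, read as $0$ if $c$ is not supported in $[r]$. We
show that $E_r=M_r$ by induction on $r$.

Deleting the last letter gives
\[
M_r(0,i-1)=M_r(r,i)=\sum_{\tau\in\sgrp_r,\ \dsc(\tau)=i-1}q^{\maj(\tau)}.
\]
So~\ref{it3} is the case $k=r$. Since also $E_r(0,i-1)=E_r(r,i)$, we may assume $k\geq1$.
If $c$ is not supported in $[r]$, then $M_r(k,i)=0$, because a permutation in
$\sgrp_{r+1}$ with no descent ends in $r+1$ and one with $r$ descents ends in $1$. For
$r=1$ there remains only $E_1(1,1)=M_1(1,1)=1$.

Now let $r\geq2$ and $c\in\wc r$. The support of $b=c-e_i$ is an interval, so it lies on
one side of any splitting index. That index is therefore $r$ (which occurs when $b_r=0$)
or $1$ (which occurs when $b_1=0$). Hence
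\begin{equation}
\label{eq:two_terms}
E_r(k,i)=\qint i\,E_{r-1}(k-1,i)+q^{i-1}\qint{r+1-i}\,E_{r-1}(k-1,i-1).
\end{equation}

Each $\sigma\in\sgrp_{r+1}$ ending in $r+1-k$ arises in exactly one way from a
$\tau\in\sgrp_r$ with the same last letter, by inserting $r+1$ just before $\tau(p)$ for
some $p\in[r]$. Let $d=\dsc(\tau)$.
\begin{itemize}
\item If $p-1$ is a descent of $\tau$, then $\dsc$ is unchanged and $\maj$ grows by the
number of descents $\geq p-1$. These increments are $1,\dots,d$.
\item If $p$ is the $m$th smallest of the other $r-d$ positions, then $\dsc$ grows by one
and $\maj$ grows by $p+\#\{\text{descents}\geq p\}=d+m$. These increments are
$d+1,\dots,r$.
\end{itemize}
To get $\dsc(\sigma)=i$ we need $d=i$ in the first case and $d=i-1$ in the second.
Passing from $k-1$ to $k$ lowers the exponent by one, so the two cases contribute the
factors $1+\dots+q^{i-1}$ and $q^{i-1}+\dots+q^{r-1}$. Thus $M$
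satisfies~\eqref{eq:two_terms} as well.
\end{proof}

\section{Summation formulas}
\label{sec:sums}

As in~\cite{Pos09}, sums over $\wc r$ are best computed one rotation class at a time. The
following rule is \cite[Proposition 5.3]{NT21}. We deduce it from~\eqref{eq:rec} and the
identity $\qint s+q^s\qint{j-s}=\qint j$.

\begin{proposition}
\label{prop:cyclic}
If $\gamma\in\bN^{\bZ/n\bZ}$ has sum $r$, then
\[
S(\gamma)\coloneqq\sum_{a\,:\,\gamma_a=0}A_{(\gamma_{a+1},\dots,\gamma_{a+r})}=\qfact r.
\]
\end{proposition}

\begin{proof}
For $\gamma=(1,\dots,1,0)$ this is~\ref{it7}. Any other $\gamma$ is reached by moving one
unit at a time. So it is enough to fix $\beta\in\bN^{\bZ/n\bZ}$ with sum $r-1$ and to show
that $S(\beta+e_i)$ does not depend on $i$.

Call a pair $\{a,a'\}$ of distinct sites \emph{good} if $\beta_a=\beta_{a'}=0$ and if, on
each of the two (possibly empty) arcs strictly between $a$ and $a'$, the sum of $\beta$
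equals the number of sites. Let $\pi\{a,a'\}$ be the product of the remixed Eulerian
numbers of these two arcs. Neither notion involves $i$.

Expand each summand of $S(\beta+e_i)$ by~\eqref{eq:rec}, removing the unit at $i$. We
obtain one multiple of $\pi\{a,a'\}$ for each ordering $(a,a')$ of a good pair with
$a\neq i$: the cycle is cut at $a$, and $a'$ is the splitting index. Given a good pair,
name its elements so that $i=a+s$ and $a'=a+j$ with $1\leq s\leq j\leq r$. Its two
orderings have total coefficient
\[
w(s,j)+w(n-j+s,\,n-j)=\big(\qint s+q^s\qint{j-s}\big)\qbin rj
=\frac{\qfact r}{\qfact{j-1}\,\qfact{r-j}}.
\]
(If $a'=i$, the ordering $(a',a)$ is absent, but then $s=j$ and its term is zero.) The
result is a symmetric function of the sizes $j-1$ and $r-j$ of the two arcs, so it does
not depend on~$i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:list}\ref{it4} and \ref{it5}]
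The pairs $(\gamma,a)$ with $\gamma_a=0$ correspond bijectively to the pairs
$(c,a)\in\wc r\times\bZ/n\bZ$. Hence, for any weight $\omega$ that is invariant under
rotation,
\[
n\sum_{c\in\wc r}\omega(c,0)\,A_c=\sum_\gamma\omega(\gamma)S(\gamma)
=\qfact r\sum_\gamma\omega(\gamma).
\]
For $\omega(\gamma)=1/\prod_a\gamma_a!$ the last sum is $n^r/r!$, which gives~\ref{it4}.
For $\omega=1$ it is $\binom{2r}r$, which gives~\ref{it5}.
\end{proof}

This completes the proof of Theorem~\ref{th:list}.

\section{Symmetry, unimodality, degree}
\label{sec:shape}

\subsection{Symmetry and unimodality}

It is clear that a sum of $\psu(N)$ polynomials is $\psu(N)$, that $q^m$ is $\psu(2m)$,
and that $\qint m$ is $\psu(m-1)$. We need two more classical facts, the second due to
Sylvester; see~\cite{Sta89}. We recall the standard proof.

\begin{lemma}
\label{lem:psu}
The product of a $\psu(N)$ and a $\psu(N')$ polynomial is $\psu(N+N')$. The polynomial
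$\qbin mk$ is $\psu(k(m-k))$.
\end{lemma}

\begin{proof}
The irreducible characters of $SL_2(\bC)$ are $v^{l}+v^{l-2}+\dots+v^{-l}$ for $l\geq0$.
So $P$ is $\psu(N)$ exactly when $v^{-N}P(v^2)$ is the character of a finite-dimensional
representation. For the first claim take a tensor product, and for the second take
$\bigwedge^k\mathrm{Sym}^{m-1}\bC^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}\ref{ita}]
By Lemma~\ref{lem:psu}, the weight $w(i,j)$ in~\eqref{eq:rec} is $\psu(i-1+j(r-j))$. This
is immediate for $i\leq j$, and for $i\geq j$ it holds because
\[
2(i-j)+(r-i)+(j-1)(r-j+1)=i-1+j(r-j).
\]
Since $b''$ has sum $r-j$ and is shifted by $j$ places in $c=(b',0,b'')+e_i$, we also
have
\[
N(c)=i-1+j(r-j)+N(b')+N(b'').
\]
By induction on $r$, every term of~\eqref{eq:rec} is $\psu(N(c))$. Hence so is $A_c$.

If $c=(1,\dots,1)$, then $A_c/F_c=1$ by~\ref{it7}, and $N(c)=\deg F_c$. Otherwise choose
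$i$ with $c_i\geq2$. Then $b$ and $c$ have the same support, so $F_c=F_{b'}F_{b''}$ in
every term. Dividing~\eqref{eq:rec} by $F_c$, we see that the same induction applies to
$A_c/F_c$.
\end{proof}

\begin{example}
Let $c=(0,2,0,2)$ and $i=4$. The indices splitting $(0,2,0,1)$ are $1$ and $3$, so
\[
A_c=q^3A_{(2,0,1)}+q\qbin42A_{(0,2)}A_{(1)}
=(q^3+q^4+q^5)+(q^2+q^3+2q^4+q^5+q^6).
\]
Both terms are centered at $N(c)/2=4$.
\end{example}

\subsection{Degree and valuation}

\begin{proof}[Proof of Theorem~\ref{th:shape}\ref{itb}]
Put $d(c)=\sum_t(-h_t(c))^+$. We show by induction on $r$ that $A_c$ is nonzero with
lowest exponent $d(c)$. By~\ref{ita} its degree is then
$N(c)-d(c)=\binom r2-\sum_th_t(c)^+$.

Apply~\eqref{eq:rec} with the smallest $i$ such that $c_i>0$. For a splitting index $j$,
put $\hat c=(b',1,b'')=c-e_i+e_j$. By induction, the $j$th term has lowest exponent
\[
(i-j)^++d(b')+d(b'')=(i-j)^++d(\hat c).
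\]
Passing from $c$ to $\hat c$ raises $h_j,\dots,h_{i-1}$ by one if $j<i$, and lowers
$h_i,\dots,h_{j-1}$ by one if $j\geq i$. So this exponent is at least $d(c)$. As there is
no cancellation, it remains to find one $j$ for which equality holds.

If $i>1$, take $j=1$: the heights that are raised are $h_t(c)=-t<0$. If $i=1$, take the
smallest $j$ with $h_j(b)<0$, which exists since $h_r(b)=-1$. Then $h_{j-1}(b)=b_j=0$, so
$j$ splits $b$, and the heights that are lowered become $h_t(b)\geq0$.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item The expansion of $A_c$ over Postnikov trees \cite[Theorem 3.5]{NT22} is the
iteration of~\eqref{eq:rec}, so it too can be had without the particle process. For the
normalized numbers $A_c/\qfact r$, the weight $w(i,j)$ becomes $\qint i/\qint j$ if
$i\leq j$ and $q^{i-j}\qint{n-i}/\qint{n-j}$ if $i\geq j$. These are the node weights
in~\cite[(3.3)]{NT22}. Fix a word with $c_t$ letters equal to $t$ for each $t$, remove its
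last letter $i$, and record $j$ as the root of a binary tree. The two subtrees are built
in the same way from the remaining letters below $j$ and above $j$.

\item The paper~\cite{NT22} also dissects the permutahedron into cubes, and deduces a
second interpretation of $A_c$ in terms of bilabeled trees. Those results are neither
used nor reproved here. An operator approach to that dissection is developed
in~\cite{NST24}.
\end{enumerate}

\end{document}
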